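# END-POINT LOGARITHMS IN THE POLARIZED QUARK AND GLUON DISTRIBUTIONS OF THE NUCLEON

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We calculate the $x\to1$ limit of the helicity-antialigned quark distribution of the nucleon from the complete set of two-gluon-exchange graphs, including those which end on the gauge link. At this order it behaves as $(1-x)^5\ln^4(1-x)$. The counting rules give $(1-x)^5$, and their extension to orbital angular momentum gives $(1-x)^5\ln^2(1-x)$. The enhancement is already present at leading twist, where we obtain the kernel in closed form, and other Fock components cannot cancel it. We also derive the coefficients of the leading logarithm for the three-quark components with $|L_z|=1$ and $2$. The antialigned gluon and sea distributions inherit the same logarithm.

## 1. INTRODUCTION

Polarized lepton scattering at large $x$ tests one of the few predictions that perturbative QCD makes for the shape of a parton distribution: a quark which takes almost all of the nucleon's momentum should also take its helicity. The approach to this limit is evidently slow. Measurements at Jefferson Laboratory find that $\Delta d/d$ is still negative at $x\simeq0.6$ [1]. Data at large $x$ now enter global analyses [2], so it is important to know the limiting form of the antialigned distributions.

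As $x\to1$ the struck quark is far off shell, and the distributions follow from graphs in which hard gluons stop the two spectators [3–5]. Brodsky, Burkardt and Schmidt [6] based their parameterization on the resulting rules for aligned ($+$) and antialigned ($-$) partons,

$$q^+\sim\epsilon^3,\quad q^-\sim\epsilon^5,\qquad G^+\sim\epsilon^4,\quad G^-\sim\epsilon^6,\qquad s^+\sim\epsilon^5,\quad s^-\sim\epsilon^7, \tag{1}$$

where $\epsilon=1-x$. Avakian, Brodsky, Deur and Yuan [7] later examined the components of the wavefunction with $|L_z|=1$ and found

$$q^-\sim\epsilon^5L^2,\qquad L\equiv\ln(1/\epsilon). \tag{2}$$

They concluded that the $L_z=0$ component gives a pure power, so that the logarithm would signal orbital angular momentum. Equation (2) is the most refined form of the rule known to us. It was inferred from the denominators of representative graphs.

In this paper we sum all of the graphs and obtain

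$$q^-(x)\sim(1-x)^5\ln^4(1-x). \tag{3}$$

This behavior arises separately from $L_z=0$, $|L_z|=1$ and $|L_z|=2$. The $L_z=0$ term involves only the leading-twist distribution amplitude, and it gives an explicit lower bound on $q^-$.

The logarithms at $L_z=0$ come from eikonal denominators, which in light-cone gauge are hidden in the gluon polarization sum. Such a denominator was kept by Brandenburg, Brodsky, Khoze and Müller [8] in the pion Drell–Yan amplitude, and its pole was used by Brodsky and Yuan [9] for the Sivers function. What is new here is the complete antialigned three-quark kernel and its double logarithm.

Like Eqs. (1) and (2), our results refer to the lowest nonvanishing order in $\alpha_s$, with massless quarks. We do not sum the Sudakov logarithms of higher orders [10]. The calculation is perturbative for spectators with transverse momenta well above $\Lambda_{QCD}$. The remaining final states add a non-negative amount to $q^-$, which we do not compute.

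We begin with the leading-twist amplitude. We then determine which other components can compete with it and evaluate the two orbital contributions. The last sections give the consequences for gluons, sea quarks and the spin asymmetries.

## 2. HELICITY-DEPENDENT QUARK DISTRIBUTIONS AT LEADING TWIST

We set $P^+=1$ and write transverse vectors as complex numbers. The incoming quarks have momenta $P_i$, with fractions $y_i$ and transverse parts $p_i$. Quark 1 is struck. The spectators leave on shell with momenta $K_2,K_3$, fractions $\xi_2=\beta\epsilon$ and $\xi_3=(1-\beta)\epsilon$, and transverse parts $k_2,k_3$. We define

$$w_j=\frac{k_j}{\xi_j},\qquad \omega_j=K_j^-=\bar k_jw_j,\qquad \Omega=\omega_2+\omega_3,\qquad r_j=\frac{\omega_j}{\Omega},$$

$$k=k_2+k_3,\qquad Y=y_2+y_3,\qquad \sigma=\frac{(K_2+K_3)^2}{\Omega}=\epsilon-\frac{|k|^2}{\Omega}.$$

The limit $x\to1$ is taken at fixed $\beta$ and $k_j$. Thus $w_j$ and $\omega_j$ grow as $1/\epsilon$, while $r_j$ and $\sigma/\epsilon$ stay fixed.

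Let $\psi$ be the three-quark wavefunction with its color factor removed. It is symmetric under permutations of the quarks. With $[d^2k]=d^2k_2\,d^2k_3/(16\pi^3)^2$, the two-spectator states contribute

$$q(x)=3\epsilon\sum\int_0^1d\beta\int[d^2k]\,|\Psi|^2,\qquad \Psi=\int dy_2\,dy_3\int[d^2p]\;\psi\,T . \tag{4}$$

The sum runs over spectator flavors and helicities, and $T$ is the tree kernel.

By parity we may obtain $q^-$ by giving the struck quark helicity $h_1=+\frac12$ and the nucleon helicity $h_N=-\frac12$. Quark helicity is conserved. The spectator states $(-,-)$, $(+,-)$ and $(+,+)$ therefore select $L_z=0,-1$ and $-2$, and they do not interfere. We label them by $|L_z|$.

For $L_z=0$ we set $p_i=0$ in $T$. The distribution amplitude is

$$\int[d^2p]\,\psi=y_2y_3\,F_0(y_2,y_3).$$

We take $F_0$ to be a polynomial, as it is at any finite order of the conformal expansion [11]. We assume that its value $F_0(0)$ at the corner $y_2=y_3=0$ is nonzero, as it is for the asymptotic amplitude $y_1y_2y_3$. We shall show that

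$$\Psi_0=\frac{\gamma^2}{\omega_2\omega_3}\Big[F_0(0)\,C_0\,L^2+O(L)\Big],\qquad C_0=1+\tfrac12\eta\,(r_3-r_2), \tag{5}$$

where $\gamma=8\pi C_B\alpha_s$, $C_B=2/3$ and $\eta=\bar k(w_3-w_2)/\Omega$. Since $\omega_2\omega_3\propto\epsilon^{-2}$, this leads to Eq. (3).

To derive Eq. (5) we use Feynman gauge and two-component spinors. A four-vector $V$ is represented by the matrices

$$\hat V=\begin{pmatrix}V^+&\bar V_\perp\\ V_\perp&V^-\end{pmatrix},\qquad \tilde V=\begin{pmatrix}V^-&-\bar V_\perp\\ -V_\perp&V^+\end{pmatrix},\qquad \hat V\tilde V=V^2 .$$

The rules, normalized as in Eq. (4), are as follows.

- A positive-helicity quark with $z=V_\perp/V^+$ enters as the column $(1,z)^T$ and leaves as the row $(1,\bar z)$. Its propagator is $\hat V/V^2$, and a gluon potential $A$ acts on it as $\tilde A$.
- A spectator line with column $\chi$ and row $\chi'$, which gives up momentum $\kappa$, produces the potential $\hat A=\gamma\,\chi\chi'/\kappa^2$.
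- For negative helicity, all matrices are transposed and $z\leftrightarrow\bar z$.
- The quark operator selects the upper component of line 1. A potential which ends on its gauge link gives the factor $W=-A^+/\kappa^+$.

We write $e=(1,0)^T$, $\nu_j=(1,w_j)^T$ and $\mu_j=(1,\bar w_j)$. If the last potential on line 1 is $\hat A=(a_1,a_2)^T(b_1,b_2)$, and it acts on the column $(1,\zeta)^T$, the upper component of the result is

$$-\frac{(a_2-\zeta a_1)(x\,b_2+\bar k\,b_1)}{(1-\sigma)\,\Omega}. \tag{6}$$

It is instructive to begin with a single spectator of fraction $y$, whose partner has fraction $y'$ and positive helicity. A negative-helicity spectator produces $\hat A=c\,\nu e^T$, with $c=-\gamma/(y\omega)$. This turns the partner's column $e$ into $-c\,\nu/(y+y')$. A positive-helicity spectator produces $\hat A=c\,e\mu$, for which $\tilde Ae=0$. Adding the link term gives

$$T=\frac{\gamma}{y\omega}\left[\frac1{y-\xi}+\frac{\delta_{h,-h'}}{y+y'}\right]. \tag{7}$$

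For $y>\xi$ this has the form of the familiar evolution kernel [4,12], and it is the combination found in Ref. [8]. An amplitude which vanishes linearly in $y$ cancels the factor $1/y$, but it does not cancel $1/(y-\xi)$. One spectator thus gives one logarithm.

We now turn to the nucleon. The three-quark color singlet is unique, so every exchange between two lines gives the same color factor. The three-gluon vertex is proportional to a commutator of two such exchanges and vanishes. For the same reason, the two orderings of gluons on the link add up to a product.

Let $A_2$ and $A_3$ be the potentials of the separate spectators. Let $B$ be the sum of the four potentials in which one spectator absorbs the gluon of the other and also radiates. The complete kernel is

$$T=t_{23}+t_{32}+t_B+W_2t_3+W_3t_2+W_2W_3+W_B . \tag{8}$$

Here $t$ is the upper component of line 1 after it absorbs the indicated potentials, in the indicated order.

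For two negative-helicity spectators, $\hat A_j=c_j\nu_je^T$ with $c_j=-\gamma/(y_j\omega_j)$. The example above and Eq. (6) give

$$t_j=\frac{-c_j}{y_1+y_j},\qquad W_j=\frac{-c_j}{y_j-\xi_j},\qquad t_{23}=\frac{c_2c_3\,\eta}{(1-y_3)(1-\sigma)},\qquad t_{32}=\frac{-c_2c_3\,\eta}{(1-y_2)(1-\sigma)} .$$

The potential $A_2$ annihilates the incoming spinor of line 3, because the helicities are equal. Acting on the outgoing leg, it gives the row $c_2(w_3-w_2)(\bar k,\Omega)/[\Omega(\sigma-y_2)]$. The radiated gluon has $\kappa^2=\Omega(\sigma-Y)$. Hence

$$\hat B=\frac{\gamma\,(w_3-w_2)}{\Omega^2(Y-\sigma)}\left[\frac{c_2}{y_2-\sigma}-\frac{c_3}{y_3-\sigma}\right](\bar k,\Omega)^Te^T ,$$

and $t_B=-B^+/(1-\sigma)$, $W_B=-B^+/(Y-\epsilon)$. Collecting the terms, we find $T_0=c_2c_3R$, with

$$\begin{aligned}R={}&\frac1{(y_2-\xi_2)(y_3-\xi_3)}+\frac1{(y_2-\xi_2)(1-y_2)}+\frac1{(y_3-\xi_3)(1-y_3)}\\
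&+\frac{\eta}{1-\sigma}\left[\frac1{1-y_3}-\frac1{1-y_2}\right]\\
&+\frac{\eta}{Y-\sigma}\left[\frac1{Y-\epsilon}+\frac1{1-\sigma}\right]\left[\frac{r_3y_3}{y_2-\sigma}-\frac{r_2y_2}{y_3-\sigma}\right].\end{aligned} \tag{9}$$

This expression is exact in $x$. The poles carry the usual $i0$ prescriptions. Those of the link depend on its direction, which does not affect the leading logarithm.

There is a useful check on Eq. (9). For $|k_3|\gg|k_2|$ we have $\eta\to1$, $r_3\to1$ and $\sigma\to\xi_2$, and $R$ becomes

$$\left[\frac1{y_2-\xi_2}+\frac1{1-y_3}\right]\left[\frac1{y_3-\xi_3}+\frac1{1-\xi_2}\right]+\frac{y_3}{(y_2-\xi_2)(Y-\xi_2)}\left[\frac1{Y-\epsilon}+\frac1{1-\xi_2}\right].$$

This is Eq. (7) applied twice and summed over the two possible partners of quark 2, as ordering in transverse momentum requires.

It remains to evaluate $\Psi_0=(\gamma^2/\omega_2\omega_3)\int dy_2\,dy_3\,F_0R$. No cutoff is needed. We assume $k\neq0$, so that $\sigma<\epsilon$. For any polynomial $g$,

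$$\int_0^a\frac{g(y)\,dy}{y-\xi}=g(\xi)\ln\frac{a-\xi}{-\xi}+a\times(\text{a polynomial in }a,\xi).$$

In the first term of Eq. (9), the $y_2$ integral gives $F_0(0,y_3)L$ plus a remainder. Uniformly in $\epsilon$, this remainder is integrable, and for $y_3<\frac12$ it is bounded together with its derivative. The $y_3$ integral then gives $F_0(0)L^2+O(L)$.

In the next three terms, each denominator $1-y_j$ is cancelled by integrating over the other fraction. These terms are at most $O(L)$.

In the last term we integrate first at fixed $Y$:

$$H(Y)=\int_0^Y\frac{F_0\,y_3\,dy_2}{y_2-\sigma}=(Y-\sigma)F_0(\sigma,Y-\sigma)\ln\frac{Y-\sigma}{-\sigma}+Y\times(\text{a polynomial}).$$

For $Y>2\epsilon$ this equals $F_0(0)\,Y\ln(Y/\epsilon)+O(Y)+O(Y^2L)$. Therefore

$$\int_{2\epsilon}^1\frac{H(Y)\,dY}{(Y-\sigma)(Y-\epsilon)}=\tfrac12F_0(0)L^2+O(L).$$

The interval $Y<2\epsilon$ gives $O(1)$, since in the variable $Y/\epsilon$ the two poles are distinct and fixed. The part containing $1/(1-\sigma)$ gives $O(L)$. The term proportional to $r_2$ is treated in the same way. The last line of Eq. (9) thus contributes $\frac12\eta(r_3-r_2)F_0(0)L^2+O(L)$, which completes the proof of Eq. (5).

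The flavor dependence of the leading logarithm is fixed by symmetry. Listing the struck flavor first, isospin $\frac12$ requires $F_0^{uud}+F_0^{udu}+F_0^{duu}=0$. The spectators have equal helicities, so at the corner $F_0^{uud}=F_0^{udu}\equiv f$, and hence $F_0^{duu}=-2f$. The sums in Eq. (4) are then $2|f|^2$ for $u$ and $4|f|^2$ for $d$. This contribution therefore has $d^-/u^-\to2$, whatever the shape of the distribution amplitude.

We can now bound $q^-$ from below. The average of $\eta$ over the relative azimuth of $k_2$ and $k_3$ is $r_3-r_2$. The average of $C_0$ is therefore at least 1, and so is that of $|C_0|^2$. We keep only the final states with $\Lambda_1<|k_j|<\Lambda_2$, where $\Lambda_1\gg\Lambda_{QCD}$ and $\Lambda_2$ lies below the factorization scale. Using Fatou's lemma and $\int_0^1\beta^2(1-\beta)^2d\beta=1/30$, we obtain

$$\liminf_{x\to1}\frac{u^-(x)}{(1-x)^5\ln^4(1-x)}\;\ge\;\frac{16}5\,(C_B\alpha_s)^4\,|f|^2\left(\frac1{\Lambda_1^2}-\frac1{\Lambda_2^2}\right)^2 . \tag{10}$$

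The bound for $d^-$ is twice as large. Neither Eq. (1) nor Eq. (2) is compatible with it.

## 3. HIGHER FOCK STATES AND ORBITAL ANGULAR MOMENTUM

We must check that other components of the nucleon cannot cancel Eq. (5). The following argument is in the spirit of the counting rule of Ref. [13].

Consider a tree kernel with $N$ incoming partons, expanded to order $m$ in their transverse momenta. We work in the region which produces the double logarithm, where all incoming fractions are large compared with $\epsilon$. Propagators which carry only incoming momenta belong to the wavefunction. No internal line can carry $K_2+K_3$ alone, since it would have baryon number $2/3$. Each remaining propagator denominator can thus be expanded about a sum of $y$'s times a sum of $\omega$'s.

Write the outgoing rows as $(k_j,\omega_j)/k_j$ for positive helicity and $(\bar k_j,\omega_j)/\bar k_j$ for negative helicity, and remove these two denominators. What remains has transverse dimension $1-N$, with $\omega_j$ counted as dimension two. Each of its terms is a polynomial in the $\xi_j$ and the transverse momenta, times a function of degree $-n$ in the $\omega_j$. Such a term is $O(\epsilon^n)$. If its degree in the $k_j$ and $\bar k_j$ is $D$, then

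$$2n=N+m+D-1 .$$

Let $S=h_2+h_3$. The amplitude $\Psi$ has orbital angular momentum $h_N-h_1-S$, and the two factors which we removed carry $-2S$. It follows that $D\ge|h_N-h_1+S|$.

The helicities of the incoming quarks and antiquarks add up to $h_1+S$. The rest of $h_N$ must come from gluons or from orbital motion, so $N+m\ge3+|h_N-h_1-S|$. For $q^-$ these conditions read

$$D\ge1-S,\qquad N+m\ge4+S,\qquad n\ge2 . \tag{11}$$

The minimum $n=2$ requires $N+m=4+S$. For $S=-1$ this allows only $N=3$, $m=0$, which is the term computed in Section 2. Components of twist four and five reach $n=2$ only for $S=0$ and $S=1$. They lead to orthogonal final states and can only increase $q^-$.

We now evaluate these two contributions for the three-quark Fock state, using the moment expansion of Refs. [7,14]. States with additional gluons can also contribute to these two amplitudes and are omitted here, as in Ref. [7].

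A wavefunction with $L_z=-1$ or $-2$ selects the terms of $T$ of first or second order in the $p_i$, with no $\bar p_i$. We may therefore set $\bar p_i=0$, which keeps the incoming quarks on shell. Put

$$z_i=\frac{p_i}{y_i},\qquad \lambda_i=(1,z_i)^T,\qquad z_{ij}=\frac{y_iz_i+y_jz_j}{y_i+y_j},\qquad \lambda_{ij}=(1,z_{ij})^T .$$

We denote moments of the wavefunction by $\langle\cdots\rangle=\int[d^2p]\,(\cdots)\,\psi$ and assume the end-point powers given by conformal spin [11,15]. Each quark then supplies a factor $y_i$ to a moment, unless it has positive helicity and its $z_i$ appears in that moment. In particular,

$$\langle z_2\rangle=y_3F_1\ \ \text{for }(h_2,h_3)=(+,-),\qquad \langle z_2z_3\rangle=F_2\ \ \text{for }(+,+),$$

where $F_1$ and $F_2$ are regular at the corner. Our results are

$$\Psi_1\simeq\frac{\gamma^2L^2}{\omega_2\omega_3}\frac{F_1(0)\,C_1}{k_2},\qquad C_1=1+\tfrac12\left[r_3(1+r_2)(r_3+v)+r_2^2(r_2-v)\right], \tag{12}$$

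$$\Psi_2\simeq\frac{\gamma^2L^2}{\omega_2\omega_3}\frac{F_2(0)\,C_2}{k_2k_3},\qquad C_2=1+\tfrac12\left(r_2^2+r_3^2\right), \tag{13}$$

where $v=\bar k_2w_3/\Omega$.

The expansion in $z_j$ holds only for $y_j\gg\epsilon$, so we cut the integrals at $y_j=2\epsilon$. For a rational function $g$ which is finite on $[0,\infty]$,

$$\int_{y_j>2\epsilon}\frac{dy_2\,dy_3}{y_2y_3}\,g(y_2/y_3)=\tfrac12\left[g(0)+g(\infty)\right]L^2+O(L). \tag{14}$$

The reason is that $\ln y_2$ and $\ln y_3$ fill a square of side $L$, and $g$ approaches its limits exponentially on either side of the diagonal. Changing the cutoff by a constant factor affects only the $O(L)$ term. Terms with an extra factor $y_j$ or $\epsilon/y_j$ are also $O(L)$.

The potentials are now $\hat A_j=c_j\lambda_j\mu_j$ for $h_j=+$ and $\hat A_j=c_j\nu_je^T$ for $h_j=-$, with $c_j=-\gamma/[y_j\bar k_j(w_j-z_j)]$. They turn an incoming positive-helicity quark $i$ into, respectively,

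$$\frac{c_j\,(z_i-z_j)}{\xi_j(w_j-z_{ij})}\,\lambda_{ij}\qquad\text{and}\qquad-\frac{c_j\,(w_j-z_i)}{(y_i+y_j)(w_j-z_{ij})}\,\nu_j . \tag{15}$$

Consider first two positive-helicity spectators. At order $\epsilon^2$, the link terms and the graphs with absorption on an outgoing leg are at most linear in the $z_i$. The quadratic terms come from applying Eq. (15) and then Eq. (6):

$$T_2=\frac{c_2c_3}{k_2k_3}\left[r_3(z_1-z_2)(z_{12}-z_3)+r_3^2\,\frac{y_3}{Y}(z_3-z_2)(z_1-z_{23})\right]+(2\leftrightarrow3).$$

Only $\langle z_2z_3\rangle$ survives at the corner. The function in Eq. (14) is then

$$g=1+\frac{(y_3-y_2)(r_3^2y_3-r_2^2y_2)}{Y^2},$$

which gives Eq. (13).

For spectators $(+,-)$ we have $\hat B=(\gamma/\kappa^2)\sum_aX_a$. The four terms describe absorption on the incoming and outgoing legs of line 2, and then of line 3:

$$\begin{aligned}X_1&=-\frac{c_3(w_3-z_2)}{Y(w_3-z_{23})}\,\nu_3\mu_2,\\
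X_2&=\frac{c_3\bar w_2}{d_3}\,\lambda_2\left[\xi_2(w_2-w_3)\mu_2+y_3(w_3-z_3)e^T\right],\\
X_3&=\frac{c_2}{Y\xi_2(w_2-z_{23})}\,\nu_3\left[y_3(z_3-z_2)e^T-\xi_2(w_2-z_2)\mu_2\right],\\
X_4&=\frac{c_2(w_3-z_2)}{d_2}\left[\xi_3(\bar w_3-\bar w_2)\nu_3+y_2\bar w_2\lambda_2\right]e^T.\end{aligned} \tag{16}$$

Here $d_j=\Omega(\sigma-y_j)+y_jz_j\bar k$ and $\kappa^2=\Omega(\sigma-Y)+Yz_{23}\bar k$. The four traces ${\rm tr}(\tilde\kappa X_a)$ equal $\bar w_2(w_3-z_2)$ times $-c_3$, $c_3$, $-c_2$ and $c_2$. The current of each line is thus conserved.

The terms linear in the $z_i$ begin at order $\epsilon^2$, and their coefficients have degree no lower than $-3$ in $y_2,y_3$. Since $\langle z_1\rangle$ and $\langle z_3\rangle$ are proportional to $y_2y_3$, only the $z_2$ terms of degree $-3$ can give $L^2$. These occur in $W_3t_2$, in $W_B\simeq-B^+/Y$, and in the part $-B^-/\Omega$ of $t_B$. After removing the factor $\gamma^2F_1(0)/(\omega_2\omega_3k_2)$, their contributions are:

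| Source | $g(0)$ | $g(\infty)$ |
|---|---|---|
| $W_3t_2$ | $1$ | $1$ |
| $B^+$ from $X_3$ | $r_3$ | $0$ |
| $B^+$ from $X_4$ | $r_3[v-r_2+r_2(v+r_3)]$ | $0$ |
| $B^-$ from $X_2$ | $0$ | $r_2^2(r_2-v)$ |

The third row comes from the relative correction $z_2(1/w_2-1/w_3+\bar k/\Omega)$ to $c_2(w_3-z_2)/d_2$. The component $B^-$ from $X_3$ does not contribute, because $c_2(w_2-z_2)$ is independent of $z_2$. The other terms lack either the pole $1/y_2$ or the double pole $1/y_3^2$. Summing the table gives Eq. (12).

The azimuthal average of $v$ is zero, so all three coefficients $C_a$ have average at least 1. In either strongly ordered limit of $k_2$ and $k_3$, all three tend to $3/2$. The full three-quark result is

$$\frac{dq^-}{d\beta\,[d^2k]}=3\gamma^4\epsilon^5L^4\,\frac{\beta^2(1-\beta)^2}{|k_2|^4|k_3|^4}\sum_{\rm flavors}\left[|F_0C_0|^2+\frac{2|F_1C_1|^2}{|k_2|^2}+\frac{|F_2C_2|^2}{|k_2k_3|^2}\right]+O(\epsilon^5L^3). \tag{17}$$

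The $F_a$ are evaluated at the corner. The factor 2 counts the two assignments of opposite helicities, and the middle term is understood to be symmetrized in the spectator momenta. The fourth power of $L$ is thus the highest that occurs in the three-quark sector at this order.

The aligned distribution is not enhanced. For $h_N=+\frac12$ the counting above gives $n\ge1+|S|$, so the leading term has $S=0$ and $z_i=0$. At order $\epsilon$, Eqs. (6), (15) and (16) give

$$T_+=c_2c_3\,\frac{\bar w_2w_3}{\Omega}\left[\frac{2(r_2y_2+r_3y_3)}{Y^2}-\frac1{1-y_2}\right].$$

Its convolution with the leading-twist amplitude converges, and we recover $q^+\sim\epsilon^3$ with no logarithm.

## 4. HELICITY-DEPENDENT GLUON AND SEA DISTRIBUTIONS

The gluon and sea rules in Eq. (1) were obtained by combining the valence rules with the splitting functions [6]. We can repeat this step with the corrected input.

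For $q\to g$, the kernels which preserve and reverse helicity are $C_F/z$ and $C_F(1-z)^2/z$. For $g\to q$ they are $z^2/2$ and $(1-z)^2/2$ [16]. At leading logarithmic accuracy, a helicity-preserving splitting turns $\epsilon^pL^4$ into a multiple of $\epsilon^{p+1}L^4/(p+1)$. A helicity-reversing splitting of an aligned parent gives the same power of $\epsilon$ but no logarithm.

Let $\rho=\sum q^-/\sum q^+\sim\epsilon^2L^4$, with the sums taken over valence flavors. The radiatively generated distributions, each at its first nonvanishing order, then satisfy

$$G^-\sim\epsilon^6L^4,\qquad\frac{G^-}{G^+}\simeq\frac23\,\rho,\qquad\qquad s^-\sim\epsilon^7L^4,\qquad\frac{s^-}{s^+}\simeq\frac{10}{21}\,\rho . \tag{18}$$

The numerical factors are $4/6$ and $(4/6)(5/7)$. All three antialigned rules in Eq. (1) are therefore modified by the same logarithm.

## 5. POLARIZED STRUCTURE FUNCTIONS

In the parton model, $1-A_1=2\sum e_q^2q^-/\sum e_q^2(q^++q^-)$. The lowest-order prediction for both the proton and the neutron is thus

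$$1-A_1(x)\sim(1-x)^2\ln^4(1-x). \tag{19}$$

Helicity retention survives, but it sets in more slowly than previously thought. The function $\epsilon^2L^2$ begins to fall at $x=1-e^{-1}\simeq0.63$, whereas $\epsilon^2L^4$ continues to rise until $x=1-e^{-2}\simeq0.86$.

These numbers are only indicative, because the lower powers of $L$ are not small at accessible $x$. For example, take $F_0=y_1$ and $\omega_2=\omega_3$. The terms of Eq. (9) proportional to $\eta$ then integrate to zero by antisymmetry, and

$$\int dy_2\,dy_3\,F_0R=\ell_2\ell_3-\tfrac12(\ell_2+\ell_3)+1-\frac{\pi^2}6+O(\epsilon L^2),$$

where $\ell_j=\ln(1/\xi_j)\pm i\pi$ and the sign is set by the direction of the link.

A parameterization which extends those of Refs. [6,7] and has the limit (3) is

$$q^-(x)=x^{-\alpha}\left[(1-x)^5\left(C_q+C_q'L^2+C_q''L^4\right)+D_q(1-x)^6\right],\qquad C_q''>0 .$$

The same logarithms can be inserted in $G^-$ and $s^-$. Since $L^2\simeq x^2$ at small $x$, the Regge and color-coherence constraints of Ref. [6] are unaffected. We have not fitted these forms to data.

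Our main conclusion is that the leading-twist amplitude alone makes $q^-$ larger, as $x\to1$, than either earlier form of the counting rule allows. A logarithmic excess of antialigned quarks is therefore not by itself evidence for orbital angular momentum. The orbital components are distinguished instead by the spectator helicities and by the additional inverse powers of transverse momentum in Eq. (17).

## REFERENCES

1. X. Zheng et al., Phys. Rev. Lett. **92**, 012004 (2004).
2. E. R. Nocera, arXiv:2607.24613.
3. G. R. Farrar and D. R. Jackson, Phys. Rev. Lett. **35**, 1416 (1975).
4. G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).
5. J. F. Gunion, P. Nason and R. Blankenbecler, Phys. Rev. D **29**, 2491 (1984). Related leading-power kernels occur in the soft-spectator analysis of form factors by N. Kivel and M. Vanderhaeghen, Phys. Rev. D **83**, 093005 (2011).
6. S. J. Brodsky, M. Burkardt and I. Schmidt, Nucl. Phys. B **441**, 197 (1995).
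7. H. Avakian, S. J. Brodsky, A. Deur and F. Yuan, Phys. Rev. Lett. **99**, 082001 (2007).
8. A. Brandenburg, S. J. Brodsky, V. V. Khoze and D. Müller, Phys. Rev. Lett. **73**, 939 (1994).
9. S. J. Brodsky and F. Yuan, Phys. Rev. D **74**, 094018 (2006).
10. X. Ji, J.-P. Ma and F. Yuan, Phys. Lett. B **610**, 247 (2005).
11. V. Braun, R. J. Fries, N. Mahnke and E. Stein, Nucl. Phys. B **589**, 381 (2000).
12. A. V. Efremov and A. V. Radyushkin, Phys. Lett. B **94**, 245 (1980).
13. X. Ji, J.-P. Ma and F. Yuan, Phys. Rev. Lett. **90**, 241601 (2003).
14. A. V. Belitsky, X. Ji and F. Yuan, Phys. Rev. Lett. **91**, 092003 (2003).
15. V. M. Braun, A. N. Manashov and J. Rohrwild, Nucl. Phys. B **807**, 89 (2009).
16. G. Altarelli and G. Parisi, Nucl. Phys. B **126**, 298 (1977).
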